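# Dense space-time models: hidden neurons and optimal recovery of synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stationary network of $N$ spiking neurons on a dense graph, with Gaussian synaptic weights of size $g/\sqrt N$ for a small constant $g$. Only $p$ randomly chosen neurons are recorded, during $T$ time steps. The hidden neurons create spurious interactions of the same order as the true ones. We prove that the true synapses can nevertheless be recovered, even when $p$ is an arbitrarily small power of $N$, and that the optimal error is of order $\min\{N^{-1/2},\sqrt{N/(pT)}\}$. Recovery is therefore possible if and only if $pT/N^2\to\infty$. The optimal estimator is an explicit function of pair and triple correlations and uses no knowledge of the model. The lower bound holds for all estimators.

## 1. Introduction

Regression methods reconstruct a neuronal network by explaining the spikes of one neuron with the past spikes of the others; see Hansen et al. (2015) for the Lasso. Ost and Reynaud-Bouret (2020) showed that the Lasso keeps its oracle inequalities when the recorded neurons are a small part of a much larger network. An oracle inequality, however, concerns prediction. It does not say that a selected neuron is presynaptic, since two neurons may be correlated only because they share hidden inputs. Their paper ends by asking whether the neurons that influence a given neuron can be found, and what the optimal rate is.

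Positive answers are known when hidden inputs are weak or can be separated by timing. Duarte et al. (2019) recover an interaction neighborhood when little of it is unrecorded. De Santis et al. (2022) and Mossel and Sridhar (2026) need only two spike trains, but they work in continuous time with bounded degrees and use very short time windows. In dense networks with weights of the order of the inverse degree, Matta et al. (2019) recover the observed subgraph of a linear model, and Chevallier et al. (2024) estimate the density of the graph.

These results leave out the usual scaling of cortical models, in which a neuron has of order $N$ inputs, of both signs and of size $N^{-1/2}$ (van Vreeswijk and Sompolinsky, 1996). For this scaling, Dunn and Roudi (2013) proposed approximate likelihood methods and tested them numerically. Brinkman et al. (2018) predicted by a mean-field computation that hidden neurons distort the measured interactions at leading order. They remarked that higher order statistics might remove the ambiguity, possibly at a prohibitive cost in data. To our knowledge, neither a consistent estimator nor a lower bound accounting for the hidden neurons was available.

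Our aim is to answer both questions in this scaling, for coupling below a constant that does not depend on $N$. With $p$ neurons recorded during $T$ steps, the best possible error on a synapse has order
$$\min\Big\{\frac1{\sqrt N},\ \sqrt{\frac N{pT}}\Big\}.$$
Thus recording a fraction $p/N$ of the network multiplies the necessary recording time by $N/p$, up to constants and with no logarithmic factor.

The estimator rests on an idea of Nykamp (2007a,b, 2009): a direct connection and a common input respond differently when the rate of the presynaptic neuron is modulated. Related arguments are classical in econometrics (Heckman, 1979; Lewbel, 2012). Nykamp uses weak-coupling expansions, with a modulation supplied by a stimulus or by the neuron's own history. Neither is available here, so we build the modulation from the other recorded neurons. Our probabilistic tools are the Bochner method of Boudou et al. (2006), the cavity method of spin glass theory, and a version of the $1/N$ normal approximation for random weighted sums (Klartag and Sodin, 2011; Bobkov et al., 2020).

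Section 2 sets up the model. Section 3 presents the estimator and its error bound. Section 4 contains the concentration and approximation results, and Section 5 the lower bounds. Section 6 discusses what remains open. The proofs are collected in Section 7.

## 2. Stochastic framework and notation

The set of neurons is $I=\{1,\dots,N\}$, and $X_{k,t}\in\{0,1\}$ indicates a spike of neuron $k$ at time $t\in\mathbb Z$.

**Assumption 1 (Dynamics).** Given the past, the spikes at time $t+1$ are independent, and neuron $k$ spikes with probability $\varphi(h_{k,t})$, where
$$h_{k,t}=\nu_k+\sum_{l\in I}W_{kl}X_{l,t}.$$
The $\nu_k$ are deterministic and uniformly bounded. The function $\varphi$ is smooth with bounded derivatives, $\varphi'>0$, and $\mu\le\varphi\le1-\mu$ for some $\mu>0$. The chain is stationary.

**Assumption 2 (Weights).** $W_{kl}=gA_{kl}G_{kl}/\sqrt N$, where $A$ is a deterministic $0$–$1$ matrix and the $G_{kl}$ are independent standard Gaussian variables. The coupling $g\in(0,g_0]$ is fixed, and $g_0>0$ depends only on $\varphi$.

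**Assumption 3 (Dense graph).** For some $c_0>0$ and all $i\ne j$, $\ \sum_{k,l}A_{il}A_{lk}A_{jk}\ge c_0N^2$.

This sum counts the patterns $j\leftarrow k\to l\to i$, which imitate a synapse $j\to i$. The assumption holds for the complete graph and, with high probability, for dense Erdős–Rényi graphs. It implies that all in-degrees are at least $c_0N$.

**Assumption 4 (Observation).** Two distinct neurons $i,j$ are fixed. We observe $X_{F,1:T}$, where $F$ consists of $i,j$ and $p-2$ other neurons chosen uniformly, independently of the network. For some fixed $\gamma>0$, $\ N^\gamma\le p\le N$ and $T\le N^{2-\gamma}$.

The bound on $T$ does not hide the threshold $N^2/p$, because $\gamma$ may be decreased.

The symbols $\mathbb E$, $\operatorname{Cov}$ and $\kappa$ (third joint cumulant) refer to the spikes, with $W$ fixed. The joint law of weights, recorded set and spikes is $\mathbf P$. Put
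$$m_k=\mathbb EX_{k,0},\quad v_k=m_k(1-m_k),\quad a_k=\mathbb E\varphi'(h_{k,0}),\quad a_k'=\mathbb E\varphi''(h_{k,0}),\quad \Gamma_{kl}=\operatorname{Cov}(X_{k,1},X_{l,0}).$$
Our target is the *synaptic efficacy*
$$J_{ij}=a_iW_{ij}.$$
Up to $O(W_{ij}^2)$, it is the change in the spiking probability of $i$ when $j$ is forced to spike rather than to stay silent. It has the sign of $W_{ij}$, vanishes exactly when there is no synapse, and is otherwise of order $N^{-1/2}$.

**Remark 1.** These networks are far from the probabilistic sparsity of Ost and Reynaud-Bouret (2020). In any Kalikow decomposition for neuron $k$, the neighborhood contains $(l,-1)$ with probability at least $|\varphi(\nu_k+W_{kl})-\varphi(\nu_k)|$. Its mean size is therefore at least of order $\sqrt N$.

We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ for the Euclidean, operator, Frobenius and $L^q$ norms. Constants $c,C$ never depend on $N,p,T$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le N^\varepsilon Y'$ w.o.p. for every $\varepsilon>0$. All such bounds are uniform in the indices, so they survive union bounds of polynomial size.

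## 3. Triplet method and statistical notation

### 3.1 Two equations for two unknowns

Define
$$U=\sum_{k\ne i,j}\Gamma_{jk}X_{k,-1},\qquad R=\sum_{k\ne i,j}\Gamma_{jk}^2,\qquad \tau_j=\frac{a_j'}{a_j^2},\qquad \Delta_j=1-2m_j-\tau_jv_j .$$

**Proposition 1.** *Under Assumptions 1–3, for distinct neurons $k,l,l'$ and $s\in\{-1,0\}$,*
$$\Gamma_{kl}\prec N^{-1/2},\qquad \kappa(X_{k,1},X_{l,0},X_{l',s})\prec N^{-1}.\tag{3.1}$$
*Fix $\eta>0$. There is $\Theta_{ij}\prec N^{-1/2}$ such that, on $\{a_j\ge\eta\}$, we have $c\le R\le C$ w.o.p. and*
$$\Gamma_{ij}=v_jJ_{ij}+\Theta_{ij}+O_\prec(N^{-1}),\tag{3.2}$$
$$\kappa(X_{i,1},X_{j,0},U)/R=(1-2m_j)J_{ij}+\tau_j\Theta_{ij}+O_\prec(N^{-1}),\tag{3.3}$$
$$\kappa(X_{j,0},U,U)/R^2=\tau_j+O_\prec(N^{-1/2}).\tag{3.4}$$

The term $\Theta_{ij}$ is the contribution of common input. Equations (3.2) and (3.3) form a linear system for $(J_{ij},\Theta_{ij})$ with determinant $-\Delta_j$, and (3.4) supplies the coefficient $\tau_j$. We call $j$ *$\eta$-regular* if $a_j\ge\eta$ and $|\Delta_j|\ge\eta$.

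### 3.2 The estimator

The variable $U$ involves hidden neurons. Since (3.3) and (3.4) are ratios, we can restrict it to a random sample of neurons.

Split $F\setminus\{i,j\}$ at random into halves $F_1,F_2$, and cut the recording into five consecutive periods of length $\lfloor T/5\rfloor$. Let $\hat\Gamma_{jk}$ be the empirical version of $\Gamma_{jk}$, computed on the first period if $k\in F_1$ and on the third if $k\in F_2$. Put
$$\hat U^{(r)}_t=\sum_{k\in F_r}\hat\Gamma_{jk}X_{k,t-1},\qquad r=1,2.$$
On the fifth period compute the empirical versions $\hat m,\hat\Gamma_{ij}$ of $m_j,\Gamma_{ij}$, and
$$\hat R_r=\widehat{\operatorname{Cov}}(X_{j,t},\hat U_t^{(r)}),\qquad \hat K=\hat\kappa(X_{i,t+1},X_{j,t},\hat U^{(1)}_t),\qquad \hat\tau=\frac{\hat\kappa(X_{j,t},\hat U_t^{(1)},\hat U_t^{(2)})}{\hat R_1\hat R_2}.$$
The *triplet estimator* is
$$\hat J_{ij}=\frac{\hat K/\hat R_1-\hat\tau\,\hat\Gamma_{ij}}{1-2\hat m-\hat\tau\,\hat m(1-\hat m)},$$
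with value $0$ if a denominator vanishes. It takes $O(pT)$ operations and does not use $\varphi$, $g$, $N$ or the graph.

**Theorem 1.** *Suppose Assumptions 1–4 hold and $pT\ge N^2$. For all $\eta>0$ and $q\ge2$ there is $C$ such that, for $N$ large and all $x\ge1$,*
$$\mathbf P\Big(j\text{ is }\eta\text{-regular and }|\hat J_{ij}-J_{ij}|>x\sqrt{N/(pT)}\Big)\le Cx^{-q}+N^{-q}.$$
*Moreover, under Assumptions 1–3 alone,*
$$\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \max_j\ \mathbf P(j\text{ is not }\eta\text{-regular})=0.\tag{3.5}$$

By (3.5), no identifiability condition on $\varphi$ is needed beyond Assumption 1.

## 4. Space-time concentration and Gaussian approximation

### 4.1 Concentration under conditioning

Call $W$ *good* if $\|W\|\le3g$ and the sum of $|W_{kl}|^3$ along each row and column is at most $3g^3/\sqrt N$. By standard Gaussian concentration, $W$ is good w.o.p. Replacing rows by zero preserves goodness.

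Let $\ell(1,h)=\varphi(h)$ and $\ell(0,h)=1-\varphi(h)$. On a finite time interval put
$$H(x)=\sum_{k,t}\log\ell(x_{k,t+1},h_{k,t}).$$
A *pinned law* has weights proportional to $\exp(H(x)+\text{a linear function of }x)$, with the values at some sites $(k,t)$ prescribed. The chain started from a given state is an example, and it remains one after conditioning on any set of spikes. For a free site $a$, let $x^a$ be $x$ flipped at $a$, and put $\nabla_af(x)=f(x^a)-f(x)$.

**Lemma 1.** *If $W$ is good and $g\le g_0$, every pinned law has the following properties.*

*(a) $\|f-\mathbb Ef\|_q\le C_q\big\||\nabla f|\big\|_q$ for $q\ge2$.*

*(b) If $f,f'$ depend on sets of times at distance $n$, then $|\operatorname{Cov}(f,f')|\le2e^{-n}\big\||\nabla f|\big\|_2\big\||\nabla f'|\big\|_2$.*

*(c) Changing one prescribed value, at time distance $n\ge1$ from the sites on which $f$ depends, changes $\mathbb Ef$ by at most $8e^{-n}\sup|\nabla f|$.*

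*(d) Suppose all free sites belong to neurons of a set $B$. Let $F'$ be a uniform subset of $B$ of size $p'$, and let $X_{F'}$ be its complete spike trains. Then*
$$\mathbf E_{F'}\operatorname{Var}\big(\mathbb E[f\mid X_{F'}]\big)\le4\,\frac{p'}{|B|}\operatorname{Var}f .$$

Poincaré inequalities such as (a) are known for Hamiltonians with a small Hessian (Anari et al., 2024). Part (d) produces the factor $p/N$ in our lower bound.

For $Z=X-\mathbb EX$, part (a) gives, for all vectors $w$ and matrices $M$,
$$\|w\cdot Z\|_q\le C_q|w|,\qquad \|Z^\top MZ-\mathbb EZ^\top MZ\|_q\le C_q\|M\|_F.\tag{4.1}$$
The second bound follows by applying the first to each coordinate of the gradient. By (c),
$$\text{the laws of }X_n\text{ from any two states at time }0\text{ differ by at most }CN^{3/2}e^{-n}\text{ in total variation.}\tag{4.2}$$
Letting the starting time tend to $-\infty$ extends (a) and (4.1) to the stationary chain.

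### 4.2 Random projections

Let $d\le(\log N)^2$. A function $\Lambda$ on $\mathbb R^d$ is an *envelope* for $f$ if $N^{-C}\le\Lambda(\zeta)\le C(1+|\zeta|^2)$ and, for every $k\ge0$, all partial derivatives of order $k$ of $f$ and $\Lambda$ are bounded by $C_k\Lambda$.

Write $\Psi_f(u,V)$ for the mean of $f$ under $\mathcal N(u,V)$. Suppose the entries of $u'-u$ and $V'-V$ are at most $\delta\le N^{-1/4}$ in absolute value. Gaussian interpolation shows that $\Psi_\Lambda$ varies by a factor $1+o(1)$ along the segment from $(u,V)$ to $(u',V')$, and that
$$\Psi_f(u',V')=\Psi_f+\sum_\alpha(u'-u)_\alpha\Psi_{\partial_\alpha f}+\frac12\sum_{\alpha,\beta}(V'-V)_{\alpha\beta}\Psi_{\partial_\alpha\partial_\beta f}+O(d^4\delta^2\Psi_\Lambda).\tag{4.3}$$
The right side is evaluated at $(u,V)$.

**Lemma 2.** *Let $\pi$ be the law of a centered vector $Z$ satisfying (4.1), and let $\pi'$ be the centered Gaussian law with the same covariance. Let $\theta\sim\mathcal N(0,\mathrm{Id}_n/N)$ with $n\le3N$, and put*
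$$\zeta_\alpha=c_\alpha+\theta\cdot(w_\alpha+D_\alpha Z),\qquad \alpha\le d,$$
*where $c_\alpha,w_\alpha,D_\alpha$ are deterministic, $|c_\alpha|+|w_\alpha|\le N^C$ and $\|D_\alpha\|\le C$. If $\Lambda$ is an envelope for $f$, then, with respect to $\theta$,*
$$\int f(\zeta)\,d(\pi-\pi')\prec\frac1N\int\Lambda(\zeta)\,d\pi',\qquad \Big|\int f(\zeta)D_\alpha Z\,d(\pi-\pi')\Big|\prec\frac1{\sqrt N}\int\Lambda(\zeta)\,d\pi'.$$

### 4.3 A few neurons in the network

Let $L=\lceil20\log N\rceil$, and let $P_L$ be the law of the chain on $[-L,L]$ started from $X_{-L}=0$. By (4.2), $P_L$ can replace the stationary law near time $0$.

Fix $S\subset I$ with $|S|\le3$. Put $B=I\setminus S$ and $Y=X_S$. The path $Y$ takes polynomially many values $y$. Let $Q_y$ be the law of $X_B$ when the neurons of $S$ are forced to emit $y$. Then
$$P_L(Y=y,X_B=x)=\Lambda_y\,Q_y(x),\qquad \Lambda_y=\prod_{r\in S}\prod_{t=-L}^{L-1}\ell(y_{r,t+1},h_{r,t}).$$
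The law $Q_y$ depends only on the rows of $W$ indexed by $B$. It is a pinned law for the matrix whose other rows are zero. Denote its mean and covariance by $m^y$ and $\Sigma^y$, with time blocks $m^y_t$ and $\Sigma^y_{t,s}$. The superscript $0$ means $y=0$. Write $W_r$ for row $r$ restricted to $B$, viewed as a vector.

The *fields* are the inputs $h_{r,t}$, $r\in S$, and possibly one *extra field*
$$\xi=W_r\cdot D(X_B-m^0)$$
attached to a row $r\in S$. Here $\|D\|\le C$ and $D$ depends only on the rows in $B$. Let $u^y,V^y$ be the mean and covariance of the fields under $Q_y$.

Let $\bar V$ be the average of $V^0$ over the rows in $S$. It vanishes between fields of different rows. Delete from $\bar V$ the entries between $h_{r,t}$ and $h_{r,s}$ for $t\ne s$, and add $\varsigma\,\mathrm{Id}$, where $\varsigma$ is the norm of the deleted matrix. This gives a covariance matrix $V^*$ that depends only on the rows in $B$.

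In the *reference model* $P^*$, the fields have law $\mathcal N(u^0,V^*)$. Given the fields, the $y_{r,t+1}$ are independent Bernoulli variables with parameters $\varphi(h_{r,t})$. Thus all inputs are independent under $P^*$, and $\xi$ is centered and independent of the other rows.

**Proposition 2.** *The following bounds hold uniformly in $y$.*

*(i) Under each of $Q_y$, $P_L$ and $P_L(\cdot\mid Y=y)$, the mean $m$ and covariance $\Sigma$ of $X_B$ satisfy $|m-m^0|\prec1$ and $\|\Sigma-\Sigma^0\|_F\prec1$.*

*(ii) The entries of $u^y-u^0$ and $V^y-V^*$ are $O_\prec(N^{-1/2})$. Between fields of different rows, those of $V^y-V^0$ are $O_\prec(N^{-1})$.*

*(iii) $\operatorname{Cov}_{P_L}(X_{k,t},X_{k,s})\prec N^{-1/2}$ for all $k$ and $t\ne s$.*

*(iv) Let $f=\Lambda_yf_0\xi^k$, where $0\le k\le2$ and $f_0$ is a fixed function of finitely many inputs, bounded with all its derivatives. Then*
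$$\mathbb E_{Q_y}f=\Psi_f(u^y,V^y)+O_\prec\big(N^{-1}P^*(y)\big)=\Psi_f(u^0,V^*)+O_\prec\big(N^{-1/2}P^*(y)\big).$$
*The same holds if the time window is cut at $0$.*

In particular, the expectations of $f_0\xi^k$ under $P_L$ and $P^*$ agree up to $O_\prec(N^{-1/2})$, with or without conditioning on $Y=y$.

## 5. Back to the synapses

The next lemma says that the hidden inputs of $i$ contain a signal correlated with the input of $j$, at exactly the delay that imitates a synapse.

**Lemma 3.** *Take $S=\{i,j\}$. For $l\in B$ put $z_l=A_{il}\sum_{k\in B}W_{lk}W_{jk}$, and let $\xi=z\cdot(X_{B,0}-m_0^0)$, an extra field of row $j$. Let $\chi_t=V^*(\xi,h_{j,t})$. Then $\chi_{-1}\ge c$ w.o.p., and $\chi_t\prec N^{-1/2}$ for $t\ne-1$.*

A first consequence is that regression fails. Project $X_{i,1}$ in $L^2$ on the constants and on the recorded spikes at a fixed number of preceding times. Let $\tilde J_{ij}$ be the coefficient of $X_{j,0}$. It is the limit, as $T\to\infty$, of the Lasso coefficient for the Hawkes dictionary with spontaneous part and a vanishing penalty.

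**Proposition 3.** *Under Assumptions 1–3, if $p\le N^{1/3}$, then whether or not $A_{ij}=1$,*
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbf P\big(|\tilde J_{ij}-J_{ij}|\le\varepsilon N^{-1/2}\big)=0.$$

The second consequence is that the rate in Theorem 1 is optimal.

**Theorem 2.** *Suppose Assumptions 1–4 hold and $A_{ij}=1$. There is $c>0$ such that, for $N$ large, every estimator $\hat J$ satisfies*
$$\mathbf P\Big(|\hat J-J_{ij}|\ge c\min\big\{N^{-1/2},\sqrt{N/(pT)}\big\}\Big)\ge\frac13 .$$
*This holds even if $\hat J$ may use $\varphi$, $g$, the $\nu_k$, the graph and all rows of $W$ except row $i$.*

The bound concerns the same random network as Theorem 1, so it is stronger than a worst-case bound over the weights. When $pT<N^2$, the estimator $0$ attains it.

**Corollary 1.** *Suppose Assumptions 1–4 hold.*

*(a) If $A_{ij}=1$, an estimator with $\sqrt N(\hat J-J_{ij})\to0$ in probability exists if and only if $pT/N^2\to\infty$.*

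*(b) Let $F$ be uniform among the sets of size $p$, and suppose $pT\ge N^{2+\varepsilon}$. For distinct $i,j\in F$, declare a synapse $j\to i$ when $|\hat J_{ij}|>N^{-1/2-\varepsilon/4}$. For every $\eta>0$, w.o.p. no false synapse is declared out of any $\eta$-regular neuron. Each given synapse between recorded neurons is found, with its sign, with probability tending to one.*

## 6. Conclusion

In the networks studied here, hidden neurons bias regression at leading order, but they do not prevent the recovery of synapses. They multiply the necessary recording time by $N/p$, and triple correlations suffice to reach this limit.

We have not treated large $g$, where a substitute for Lemma 1 is needed. Non-Gaussian weights, Dale's law and longer memories also remain open. A refractory period would provide an additional modulation of the presynaptic rate, as in Nykamp (2007b), and might change the threshold.

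## 7. Proofs

We use two standard facts about $\theta\sim\mathcal N(0,\mathrm{Id}/N)$. The Hanson–Wright inequality gives $\theta^\top M\theta-\operatorname{tr}M/N\prec\|M\|_F/N$. For a smooth map $\Phi$ into a Euclidean space (Pisier, 1986),
$$\big\||\Phi(\theta)-\mathbf E\Phi(\theta)|\big\|_q\le C_qN^{-1/2}\big\|\|\nabla\Phi(\theta)\|_F\big\|_q.\tag{7.1}$$

### 7.1 Proof of Lemma 1

*Step 1: the Hessian is small.* For distinct free sites put
$$M_{ab}(x)=H(x^{ab})-H(x^a)-H(x^b)+H(x),$$
and put $M_{aa}=0$. This matrix is block tridiagonal in time. For $W^{(n)}=(|W_{kl}|^n)$, goodness gives
$$\|W^{(1)}\|\le3g\sqrt N,\qquad\|W^{(2)}\|\le9g^2,\qquad\|W^{(3)}\|\le3g^3/\sqrt N.$$
The first bound uses the Frobenius norm, and the others use row and column sums.

Let $\sigma_a=1-2x_a$. If $a=(l,t)$ and $b=(k,t+1)$, then
$$M_{ab}=\sigma_a\sigma_b(\operatorname{logit}\varphi)'(h_{k,t})W_{kl}+O(W_{kl}^2).$$
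If $a=(l,t)$ and $b=(l',t)$, put $H_k=\log\ell(x_{k,t+1},\cdot)$ and $d_{ka}=\sigma_aW_{kl}$. Taylor's formula at $h_{k,t}$ gives
$$M_{ab}=\sum_k\Big[H_k''d_{ka}d_{kb}+\tfrac12H_k'''(d_{ka}^2d_{kb}+d_{ka}d_{kb}^2)+O\big(|d_{ka}|^3|d_{kb}|+|d_{ka}||d_{kb}|^3\big)\Big].$$
The explicit terms are products of $W$, $W^{(2)}$, their transposes and bounded diagonal matrices. The remainders are dominated entrywise by multiples of $W^{(2)}$ and of $W^{(3)\top}W^{(1)}+W^{(1)\top}W^{(3)}$. Removing a diagonal at most doubles a norm. Hence $\|M(x)\|\le C(\varphi)g$ for all $x$, when $g\le1$.

*Step 2: a Bochner identity.* Call the law $\pi$, and set
$$c_a(x)=\frac{\pi(x^a)}{\pi(x)+\pi(x^a)},\qquad \mathcal L_a=c_a\nabla_a,\qquad\mathcal L=\sum_a\mathcal L_a.$$
Each $-\mathcal L_a$ is an orthogonal projection in $L^2(\pi)$. For $a\ne b$, the function
$$r_{ab}(x)=\big(\pi(x)^{-1}+\pi(x^a)^{-1}+\pi(x^b)^{-1}+\pi(x^{ab})^{-1}\big)^{-1}$$
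is constant on each square $\{x,x^a,x^b,x^{ab}\}$. The sum of $\nabla_a\Phi\nabla_b\Phi$ over that square is $(\nabla_a\nabla_b\Phi)^2$. Therefore $\mathcal B_{ab}:=\sum_xr_{ab}\nabla_a\Phi\nabla_b\Phi\ge0$ for every $\Phi$.

Direct computation gives $r_{ab}=\pi c_ac_b(1+K_{ab})$, where
$$K_{ab}=\big[1+(1-c_a)(1-c_b)(e^{-M_{ab}}-1)\big]^{-1}-1=(1-c_a)(1-c_b)M_{ab}+O(M_{ab}^2).$$
Put $K_{aa}=0$. Since $\sum_bM_{ab}^2\le\|M\|^2$, we can choose $g_0$ so that $\|K(x)\|\le1/14$ for all $x$. We also require $g_0\|\varphi'\|_\infty\le1/2$. We have shown that
$$\langle\mathcal L_a\Phi,\mathcal L_b\Phi\rangle=\mathcal B_{ab}-\mathbb E[K_{ab}\,\mathcal L_a\Phi\,\mathcal L_b\Phi],\qquad a\ne b.\tag{7.2}$$

*Step 3: parts (a)–(c).* Solve $-\mathcal L\Phi=f-\mathbb Ef$. Let $\omega_a=e^{2n_a}$, where $n_a$ is the time distance from $a$ to the sites on which $f$ depends. Since $K$ is block tridiagonal,
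$$\|\omega^{1/2}K\omega^{-1/2}\|\le(1+2e)\|K\|\le1/2.$$
Thus (7.2) yields
$$\sum_a\omega_a\langle\mathcal L_a\Phi,\mathcal L_af\rangle=\sum_{a,b}\omega_a\langle\mathcal L_a\Phi,\mathcal L_b\Phi\rangle\ge\frac12\sum_a\omega_a\|\mathcal L_a\Phi\|_2^2.$$
Put $\mathcal D(f)=\sum_a\|\mathcal L_af\|_2^2\le\mathbb E|\nabla f|^2$. By Cauchy–Schwarz, $\sum_a\omega_a\|\mathcal L_a\Phi\|_2^2\le4\mathcal D(f)$. As $\operatorname{Cov}(f,f')=\sum_a\langle\mathcal L_a\Phi,\mathcal L_af'\rangle$, we obtain (b), and also $\operatorname{Var}f\le2\mathcal D(f)$.

In $\mathcal D$, the edge $\{x,x^a\}$ has weight at most $\min(\pi(x),\pi(x^a))$. Assigning each edge to the endpoint where $|f|$ is larger gives
$$\mathcal D(|f|^{q/2})\le\frac{q^2}4\,\mathbb E\big[|f|^{q-2}|\nabla f|^2\big].$$
For centered $f$ it follows that
$$\|f\|_q^q\le\|f\|_{q/2}^q+\frac{q^2}2\|f\|_q^{q-2}\big\||\nabla f|\big\|_q^2.$$
Induction over dyadic ranges of $q$ proves (a).

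For (c), free the site $a$ and add a linear term so that $X_a$ is a fair bit. The difference of the two expectations is then $4\operatorname{Cov}(f,X_a)$, and (b) applies.

*Step 4: part (d).* Put $\mathcal L^l=\sum_t\mathcal L_{(l,t)}$. By (7.2),
$$\operatorname{Var}f=\|\mathcal L\Phi\|_2^2\ge\tfrac12\mathcal D(\Phi)+\sum_{a\ne b}\mathcal B_{ab}.$$
Keeping only the entries of $K$ within each neuron does not increase its norm. Hence
$$\sum_l\|\mathcal L^l\Phi\|_2^2\le\tfrac32\mathcal D(\Phi)+\sum_{a\ne b}\mathcal B_{ab}\le3\operatorname{Var}f.$$
For $l\notin F'$ we have $\mathbb E[\mathcal L^l\Phi\mid X_{F'}]=0$. Therefore $\operatorname{Var}(\mathbb E[f\mid X_{F'}])\le\|\sum_{l\in F'}\mathcal L^l\Phi\|_2^2$. The average of the right side over $F'$ is at most
$$\frac{p'}{|B|}\Big(\sum_l\|\mathcal L^l\Phi\|_2^2+\|\mathcal L\Phi\|_2^2\Big)\le4\frac{p'}{|B|}\operatorname{Var}f.\qquad\square$$

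### 7.2 Proof of Lemma 2

Both $\pi$ and $\pi'$ satisfy (4.1). All variables below have polynomially bounded moments, and $\Lambda\ge N^{-C}$. We may therefore ignore exceptional events of superpolynomially small probability inside integrals.

Put $Z_\alpha=D_\alpha Z$. Write $\theta=\theta_\parallel+\theta_\perp$, where $\theta_\parallel$ is the projection on the span of the $w_\alpha$. Let $\Pi$ be the complementary projection. Condition on $\theta_\parallel$, which satisfies $|\theta_\parallel|\prec N^{-1/2}$. This fixes $u_\alpha=c_\alpha+\theta\cdot w_\alpha$.

Given $Z$, the vector $\zeta$ is Gaussian, with means $u_\alpha+\theta_\parallel\cdot Z_\alpha$ and covariances $Z_\alpha^\top\Pi Z_\beta/N$. Let $\tilde V$ be the $\pi$-mean of this covariance matrix, and put $\bar\Lambda=\Psi_\Lambda(u,\tilde V)$. By (4.1), the Gaussian parameters are within $O_\prec(N^{-1/2})$ of $(u,\tilde V)$. So (4.3) gives, under both $\pi$ and $\pi'$,
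$$\mathbf E_{\theta_\perp}f(\zeta)=\Psi_f(u,\tilde V)+P_f(Z)+O_\prec(\bar\Lambda/N),\qquad P_f(Z)\prec\bar\Lambda/\sqrt N,\tag{7.3}$$
where $P_f$ is a polynomial of degree at most two.

For independent copies $Z,Z'$, (4.1) gives $Z_\alpha\cdot Z'_\beta\prec\sqrt N$, also with $\Pi$ inserted. This has two consequences, under either law. First, Gaussian interpolation for a product of $q$ copies gives
$$\mathbf E_{\theta_\perp}\Big(\int\Lambda\,d\pi\Big)^q=(1+o(1))\bar\Lambda^q.\tag{7.4}$$
Second, writing a squared norm as a double integral gives, for the scalar functions $\psi$ used below,
$$\Big\|\int\psi\,Z_{\alpha_1}\otimes\dots\otimes Z_{\alpha_k}\,d\pi\Big\|_F\prec N^{k/4}\int|\psi|\,d\pi,\tag{7.5}$$
up to a negligible term. Duality in (4.1) also gives
$$\Big|\int\psi Z_\alpha\,d\pi\Big|\le C\|\psi\|_2,\qquad\Big\|\int Z_{\alpha_1}\otimes Z_{\alpha_2}\otimes Z_{\alpha_3}\,d\pi\Big\|_F\le C\sqrt N.\tag{7.6}$$
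For the last bound, each of the $n$ slices of the tensor has bounded Frobenius norm.

Define
$$\mathcal T_k=\int f(\zeta)\,Z_{\alpha_1}\otimes\dots\otimes Z_{\alpha_k}\,d(\pi-\pi').$$
We claim that, for $0\le k\le4$, every $L^q(\theta_\perp)$ norm of $\|\mathcal T_k\|_F$ is $O_\prec(N^{k/2-1}\bar\Lambda)$. We prove this for $f$ and all its derivatives by downward induction.

For $k=4$, use (7.4) and (7.5). For $k\le3$, the gradient of $\mathcal T_k$ in $\theta_\perp$ is a projection of a sum of $d$ tensors of type $\mathcal T_{k+1}$. By (7.1), the fluctuation of $\mathcal T_k$ has the claimed size. Its mean is bounded by inserting (7.3), since $\pi$ and $\pi'$ have equal moments up to order two:

- For $k=0$, the first two terms of (7.3) cancel, leaving $O_\prec(\bar\Lambda/N)$.
- For $k=1$, the constant term cancels, and (7.6) bounds the rest by $O_\prec(\bar\Lambda/\sqrt N)$.
- For $k=2$, the constant term cancels, and (7.5) bounds the rest by $O_\prec(\bar\Lambda)$.
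- For $k=3$, the constant term gives $O(\sqrt N\bar\Lambda)$ by (7.6), and the rest gives $O_\prec(N^{1/4}\bar\Lambda)$ by (7.5).

This proves the claim. Finally, for fixed $\theta$, the vector $\zeta$ is Gaussian under $\pi'$ with mean $u$. Its covariance is $\tilde V+O_\prec(N^{-1/2})$ by Hanson–Wright. Hence $\int\Lambda\,d\pi'=(1+o(1))\bar\Lambda$ w.o.p., and the cases $k=0,1$ give the lemma. $\square$

### 7.3 Proof of Proposition 2

Condition on the rows in $B$, assumed good, and on the weights within $S$.

Given the current state, the one-step likelihood ratio of $Q_y$ to $Q_0$ has second moment at most
$$\prod_{k\in B}\Big(1+C\big(\textstyle\sum_{r\in S}|W_{kr}|\big)^2\Big)\le e^C.$$
Hence $\|dQ_y/dQ_0\|_{L^2(Q_0)}\le N^C$. The same bound holds for the other laws in (i), since $N^{-C}\le\Lambda_y\le1$. For any of these laws $\pi$ and every $q$, Cauchy–Schwarz gives
$$\mathbb E_\pi|f|\le N^{C/q}\|f\|_{L^{2q}(Q_0)}.$$
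Apply this to the linear and centered quadratic forms of (4.1) under $Q_0$. Duality proves (i).

Write $W_{rl}=gA_{rl}\theta_{r,l}$ for $r\in S$, $l\in B$. The fields then have the form required in Lemma 2, with $Z=X_B-m^y$, and
$$V^y_{\alpha\beta}=\theta^\top D_\alpha\Sigma^yD_\beta^\top\theta.$$
The matrix in this quadratic form has Frobenius norm $O(\sqrt N)$. By (i), replacing $\Sigma^y$ by $\Sigma^0$ changes it by $O_\prec(1)$ in Frobenius norm and by $O_\prec(\sqrt N)$ in trace. For fields of different rows its trace is zero. Hanson–Wright, together with Gaussian tails for $u^y-u^0$, proves (ii) with $\bar V$ in place of $V^*$.

Apply Lemma 2 with envelope $\Lambda_y(1+\xi^2)$, and then (4.3). Under the Gaussian laws, the factor $1+\xi^2$ costs only $O_\prec(1)$ in the error terms. This proves (iv) with $\bar V$ in place of $V^*$.

Let $w$ be the largest absolute covariance in (iii). By (i), for $t\ne s$,
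$$|\bar V(h_{r,t},h_{r,s})|=\frac{g^2}N\Big|\sum_{l\in B}A_{rl}\Sigma^0_{(l,t),(l,s)}\Big|\le g^2w+O_\prec(N^{-1/2}).\tag{7.7}$$
For jointly Gaussian $h,h'$ we have $|\operatorname{Cov}(\varphi(h),\varphi(h'))|\le\|\varphi'\|_\infty^2|\operatorname{Cov}(h,h')|$. Take $S=\{k\}$ in the version of (iv) just proved, sum over $y$, and maximize over $k,t,s$. We obtain
$$w\le g^2\|\varphi'\|^2_\infty w+O_\prec(N^{-1/2}),$$
which proves (iii). Now (7.7) gives $\bar V-V^*\prec N^{-1/2}$ entrywise. Parts (ii) and (iv) follow, using (4.3) once more. $\square$

### 7.4 Proof of Proposition 1

Let $S\supset\{i,j\}$, and cut the window at time $0$. Stars denote quantities computed in the reference model from $h_{i,0}$ for neuron $i$, and from $h_{j,-1}$ for neuron $j$. By Proposition 2(iv), the starred and stationary values of $m,v,a,a'$ differ by $O_\prec(N^{-1/2})$. The same proposition and independence under $P^*$ give $\Gamma_{kl}\prec N^{-1/2}$.

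*Step 1: a first-order expansion.* Let $G=(y_{j,0}-m_j^*)G_0$, where $G_0$ is one of the following:

- the constant $1$;
- $y_{k,s}-\mathbb E^*y_{k,s}$, with $k\in S\setminus\{i,j\}$ and $s\in\{-1,0\}$;
- an extra field $\xi$ of row $j$ that depends on $X_{B,-1}$ only.

Put $\tilde G=G-\mathbb E^*G$. Then
$$\operatorname{Cov}(X_{i,1},G)=\sum_y\mathbb E_{Q_y}\big[(\varphi(h_{i,0})-m_i^*)\Lambda_y\tilde G\big]+O_\prec(N^{-1}).$$
Apply the first equality of Proposition 2(iv); the starred constants are handled by linearity. Then expand around $(u^0,V^*)$ by (4.3). Under $P^*$, the input $h_{i,0}$ is independent of all other fields, so only terms with a derivative in $h_{i,0}$ survive. Write $o$ for the index $(i,0)$. Up to $O_\prec(N^{-1})$, the covariance equals
$$\mathbb E^*\Big[\Big(a_i^*(u^y-u^0)_o+\tfrac12a_i'^*(V^y-V^*)_{oo}\Big)\tilde G\Big]+a_i^*\sum_{\beta\ne o}\mathbb E^*\Big[(V^y-V^*)_{o\beta}\,\frac{\partial_\beta(\Lambda_y\tilde G)}{\Lambda_y}\Big].$$

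Under $Q_y$, the law of $X_B$ up to time $0$ depends only on $y$ before time $0$. Thus the only dependence of these coefficients on $y_{j,0}$ is the term $W_{ij}y_{j,0}$ in $u^y_o$.

Let $\mathcal G$ be generated by all inputs except $h_{j,-1}$ and all spikes except $y_{j,0}$. In all three cases, $\mathbb E^*[\tilde G\mid\mathcal G]=0$. For $G_0=\xi$, this follows by regressing $\xi$ on the independent Gaussian inputs. The term $\beta=\xi$ also vanishes, because $\mathbb E^*[y_{j,0}-m_j^*\mid\mathcal G]=0$.

Only $W_{ij}y_{j,0}$ and $\beta=(j,-1)$ remain. Put $\Theta=V^0(h_{i,0},h_{j,-1})$. By Proposition 2(ii),
$$\operatorname{Cov}(X_{i,1},G)=a_i^*\Big(W_{ij}\,\mathbb E^*[y_{j,0}\tilde G]+\Theta\,\mathbb E^*[\varphi'(h_{j,-1})G_0]\Big)+O_\prec(N^{-1}).\tag{7.8}$$

For $G_0=1$ and $S=\{i,j\}$, this is (3.2) with $\Theta_{ij}=a_ia_j\Theta$.

In the other two cases, the left side equals $\kappa(X_{i,1},X_{j,0},G_0)+O_\prec(N^{-1})$. Indeed, the centering errors and the pair covariances with $X_{i,1}$ are all $O_\prec(N^{-1/2})$. In the second case both expectations in (7.8) vanish, which proves (3.1).

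In the third case put $\chi=V^*(\xi,h_{j,-1})$. Gaussian integration by parts gives
$$\kappa(X_{i,1},X_{j,0},\xi)=a_i\chi\big(W_{ij}(1-2m_j)a_j+\Theta a_j'\big)+O_\prec(N^{-1}).\tag{7.9}$$
Directly from the reference model,
$$\operatorname{Cov}(X_{j,0},\xi)=a_j\chi+O_\prec(N^{-1/2}),\qquad\kappa(X_{j,0},\xi,\xi)=a_j'\chi^2+O_\prec(N^{-1/2}).\tag{7.10}$$

*Step 2: $U$ is almost a field.* Take $S=\{i,j\}$. All vector errors in this step are measured in Euclidean norm. By Proposition 2(i), up to $O_\prec(N^{-1/2})$ the vector $(\Gamma_{jk})_{k\in B}$ equals
$$\sum_y(y_{j,0}-m_j^*)\Big\{P_L(y)(m^y_{-1}-m^0_{-1})+\mathbb E_{Q_y}\big[\Lambda_y(X_{B,-1}-m^y_{-1})\big]\Big\}.$$
The first part vanishes if $P_L$ is replaced by $P^*$, since $m^y_{-1}$ does not depend on $y_{j,0}$. It is therefore $O_\prec(N^{-1/2})$.

By the second bound of Lemma 2 and Gaussian integration by parts, the expectation in the second part is
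$$\sum_{r,t}\Psi_{\partial_{(r,t)}\Lambda_y}(u^y,V^y)\,\Sigma^y_{-1,t}W_r+O_\prec\big(N^{-1/2}P^*(y)\big).$$
Within the same error we may replace $(u^y,V^y,\Sigma^y)$ by $(u^0,V^*,\Sigma^0)$. Here we use $|(\Sigma^y-\Sigma^0)_{-1,t}W_r|\prec N^{-1/2}$, which follows from Proposition 2(i) and the independence of $W_r$. After summation over $y$, only $(r,t)=(j,-1)$ remains. Thus
$$\big|(\Gamma_{jk})_{k\in B}-a_j\Sigma^0_{-1,-1}W_j\big|\prec N^{-1/2}.$$

Choose $\xi=W_j\cdot\Sigma^0_{-1,-1}(X_{B,-1}-m^0_{-1})$. Then $U=a_j\xi+w\cdot X_{B,-1}+\text{const}$, with $|w|\prec N^{-1/2}$. By (3.1) and Cauchy–Schwarz, $w$ contributes $O_\prec(N^{-1})$ to $\kappa(X_{i,1},X_{j,0},U)$. By (4.1), it contributes $O_\prec(N^{-1/2})$ to $R=\operatorname{Cov}(X_{j,0},U)$ and to $\kappa(X_{j,0},U,U)$.

In particular $R=a_j^2\chi+O_\prec(N^{-1/2})$, where
$$C\ge\chi=\frac{g^2}N\sum_{l\in B}A_{jl}\big((\Sigma^0_{-1,-1})^2\big)_{ll}\ge\frac{g^2c_0\mu^2(1-\mu)^2}2.$$
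Equations (3.3) and (3.4) now follow from (7.9) and (7.10). $\square$

### 7.5 Proof of Theorem 1

We work on the event that $j$ is $\eta$-regular. Put $\rho=p/N$ and $\rho_r=|F_r|/(N-2)\asymp\rho$. The hypothesis gives $T^{-1/2}\le\sqrt p/N$, and in particular $T\ge N$. By (4.2), we may treat the three periods used as independent.

Consider at most three linear forms in $(X_{t-1},X_t,X_{t+1})$ with coefficient vectors of norm one. We claim that
$$\text{their empirical means, covariances and third cumulant have errors at most }C_qT^{-1/2}\text{ in }L^q.\tag{7.11}$$
Center the forms at their true means, and let $M_t$ be the sum of their absolute values. The time average of any product of at most three of them has squared gradient at most $CT^{-2}\sum_t(1+M_t)^4$. Lemma 1(a) and (4.1) prove the claim.

*Step 1: sampling the neurons.* Let $U^{(r)}=\sum_{k\in F_r}\Gamma_{jk}X_{k,-1}$. We have
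$$\begin{aligned}\operatorname{Cov}(X_{j,0},U^{(r)})&=\rho_r\big(R+O_\prec(p^{-1/2})\big),\\ \kappa(X_{i,1},X_{j,0},U^{(1)})&=\rho_1\big(\kappa(X_{i,1},X_{j,0},U)+O_\prec((Np)^{-1/2})\big),\\ \kappa(X_{j,0},U^{(1)},U^{(2)})&=\rho_1\rho_2\big(\kappa(X_{j,0},U,U)+O_\prec(p^{-1/2})\big).\end{aligned}\tag{7.12}$$
Indeed, by (3.1), exchanging one sampled neuron changes the three left sides by $O_\prec(N^{-1})$, $O_\prec(N^{-3/2})$ and $O_\prec(pN^{-2})$ respectively. Azuma's inequality for the successive draws gives (7.12). The mean of the third left side omits the diagonal terms $\sum_k(1-2m_k)\Gamma_{jk}^3$, whose sum is $O_\prec(N^{-1/2})$.

*Step 2: estimating the coefficients.* Let $\Gamma^{(r)}$ and $\hat\Gamma^{(r)}$ be the coefficient vectors of $U^{(r)}$ and $\hat U^{(r)}$. By (7.11) and (7.12), w.o.p. in $(W,F)$,
$$\big\||\hat\Gamma^{(r)}|\big\|_q\le C\sqrt\rho+C_q\sqrt{p/T}\le C_q\sqrt\rho.$$
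If $w$ is independent of the period defining $\hat\Gamma^{(r)}$, then (7.11) gives
$$w\cdot(\hat\Gamma^{(r)}-\Gamma^{(r)})\prec|w|\sqrt p/N.$$
Replace $\Gamma^{(1)}$ and then $\Gamma^{(2)}$ by their estimates in (7.12). By (3.1), the relevant vectors $w$ in the three lines have norms $O_\prec(\rho^{1/2})$, $O_\prec(\sqrt p/N)$ and $O_\prec(\rho^{3/2})$. The resulting errors are $O_\prec(\rho N^{-1/2})$, $O_\prec(\rho N^{-1})$ and $O_\prec(\rho^2N^{-1/2})$. So (7.12) remains true.

*Step 3: the last period.* Condition on the first and third periods, and apply (7.11). The sampling errors of $\hat R_r$ and of the numerator of $\hat\tau$ are $O_\prec(\rho N^{-1/2})$ and $O_\prec(\rho^2p^{-1/2})$. Consequently $\hat R_r/\rho_r$, $\hat\tau$ and $\hat m$ are within $O_\prec(p^{-1/2})$ of $R$, $\tau_j$ and $m_j$.

Let $E_1$ and $E_2$ be the sampling errors of $\hat K$ and $\hat\Gamma_{ij}$. They satisfy $\|E_1\|_q\le C_q\sqrt{\rho/T}$ and $\|E_2\|_q\le C_q/\sqrt T$. Subtracting $\tau_j$ times (3.2) from (3.3) eliminates $\Theta_{ij}$ and leaves $\Delta_jJ_{ij}$. Therefore, w.o.p.,
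$$|\hat J_{ij}-J_{ij}|\le C\big(|E_1|/\rho+|E_2|\big)+O_\prec\big((Np)^{-1/2}\big).$$
The first term has $L^q$ norm at most $C_q\sqrt{N/(pT)}$. The second is smaller, because $(Np)^{-1/2}\le N^{-\gamma/2}\sqrt{N/(pT)}$. Markov's inequality proves the error bound.

*Step 4: regularity.* Take $S=\{j\}$, and let $\varphi_s$ be the convolution of $\varphi$ with $\mathcal N(0,s)$. Up to $O_\prec(N^{-1/2})$,
$$(m_j,a_j,a_j')=(\varphi_s,\varphi_s',\varphi_s'')(u),\qquad s=V^*(h_{j,0},h_{j,0}),\quad u=\nu_j+W_j\cdot m_0^0.$$
Given the other rows, $s$ is fixed and lies in $[c,C]$ w.o.p. The variable $u$ is then Gaussian, with bounded mean and variance in $[c,C]$. Since $\varphi_s'>0$, the probability that $a_j<\eta$ is small for small $\eta$.

The expression defining $\Delta_j$, evaluated at $(\varphi_s,\varphi_s',\varphi_s'')(u)$, is
$$\Delta(u,s)=-\Big(\frac{\varphi_s(1-\varphi_s)}{\varphi_s'}\Big)^2(\operatorname{logit}\varphi_s)''(u).$$
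It is jointly continuous, and analytic in $u$. It is not identically zero in $u$, because $\operatorname{logit}\varphi_s$ is bounded and strictly increasing, hence not affine. Its zeros are therefore isolated.

For each $K$, the Lebesgue measure of $\{|u|\le K:|\Delta(u,s)|\le2\eta\}$ thus decreases to $0$ with $\eta$. It is upper semicontinuous in $s$, so the convergence is uniform on $[c,C]$ by Dini's theorem. This proves (3.5). $\square$

### 7.6 Proof of Lemma 3

By definition and Proposition 2(i),
$$\chi_t=\frac{g^2}N\sum_{k,l\in B}A_{il}A_{jk}W_{lk}\Sigma^0_{(l,0),(k,t)}=\frac{g^2}N\sum_{l\in B}A_{il}\operatorname{Cov}_{P_L}(X_{l,0},\xi^l)+O_\prec(N^{-1/2}),$$
where $\xi^l=\sum_{k\in B\setminus\{l\}}A_{jk}W_{lk}X_{k,t}$. Up to a constant, $\xi^l$ is an extra field for the set $\{l\}$. Apply Proposition 2(iv) and (i) to that set, and integrate by parts. This gives
$$\chi_t=\frac{g^4}{N^2}\sum_{k,l\in B}a_lA_{il}A_{lk}A_{jk}\operatorname{Cov}_{P_L}(X_{k,-1},X_{k,t})+O_\prec(N^{-1/2}).$$
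For $t\ne-1$, Proposition 2(iii) concludes the proof.

For $t=-1$, each covariance is at least $\mu(1-\mu)$. For good $W$ we have $\sum_l\mathbb Eh_{l,0}^2\le CN$. Since $\varphi'>0$, all but $c_0N/2$ neurons therefore satisfy $a_l\ge c$. Assumption 3 now gives $\chi_{-1}\ge c$ w.o.p. $\square$

### 7.7 Proof of Proposition 3

The regressors have variances at least $\mu(1-\mu)$. By Proposition 2(iv), their covariances with each other and with $X_{i,1}$ are $O_\prec(N^{-1/2})$. A Neumann series and (7.8) give
$$\tilde J_{ij}-J_{ij}=a_ia_j\Theta/v_j+O_\prec(p/N),\qquad \Theta=W_i\cdot w,\quad w=\Sigma^0_{0,-1}W_j.$$
Given the other rows, $\Theta$ is Gaussian with variance $g^2N^{-1}\sum_lA_{il}w_l^2$.

The vector $z$ of Lemma 3 is supported on $\{l:A_{il}=1\}$. W.o.p. it satisfies $|z|\le9g^2$ and $z\cdot w=\chi_{-1}+O_\prec(N^{-1/2})\ge c$. By Cauchy–Schwarz, the variance of $\Theta$ is at least $c/N$. Together with (3.5) and $p/N\le N^{-2/3}$, this proves the claim. $\square$

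### 7.8 Proof of Theorem 2

We increase $W_{ij}$ and compensate through the other inputs of $i$. We then show that the recording carries little information about this change.

*Step 1: the perturbation.* Use the notation of Lemma 3, and the starred quantities of Section 7.4. Let $A_i$ be row $i$ of $A$ restricted to $B$, and let $e_j$ be the $j$th basis vector. Define
$$\lambda=\frac{v_j^*}{a_j^*\chi_{-1}},\qquad\lambda'=m_j^*-\lambda z\cdot m_0^0,\qquad\psi=e_j-\lambda z-\lambda'\frac{A_i}{A_i\cdot m_0^0}.$$
Let $\mathcal E$ be the event that the rows other than $i$ are good, $\chi_{-1}\ge c$, $a_j^*\ge\eta$ and $|\lambda'|\le\sqrt N$. Set $\psi=0$ outside $\mathcal E$. Then $|\psi|\le C$, the vector $\psi$ is supported on the inputs of $i$, and it does not depend on row $i$.

Given the rows in $B$, each $z\cdot m^0_t$ is centered Gaussian with bounded variance. Hence $z\cdot m^0_t\prec1$, and $\lambda'\prec1$ on $\{a_j^*\ge\eta\}$. By (3.5), we can fix $\eta$ so that $\mathbf P(\mathcal E,\ a_i^*\ge\eta)\ge0.9$ for large $N$.

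For a small constant $c_1\le1$, put
$$\delta=c_1\min\{N^{-1/2},\sqrt{N/(pT)}\},\qquad W^s=W+s\,e_i\psi^\top,\quad0\le s\le\delta.$$
Given the other rows, this shifts the Gaussian row $i$ by at most $Cc_1$ standard deviations in Euclidean norm. So the laws of $W^\delta$ and $W$ are within $Cc_1$ in total variation. By Cauchy–Schwarz, every property that holds w.o.p. for $W$ also holds w.o.p. for $W^s$, uniformly in $s$.

By (4.2), we may start the chain from $0$ at time $-L$. We also reveal $X_F$ on all of $[-L,T]$. The score in $s$ of the complete trajectory is the martingale
$$\mathcal S=\sum_{t=-L}^{T-1}\epsilon_t\,\psi\cdot X_t,\qquad\epsilon_t=\partial_h\log\ell(X_{i,t+1},h_{i,t}).$$
The score of the recording is $\mathbb E[\mathcal S\mid X_F]$. In Steps 2 and 3 we fix $s$ and work on $\mathcal E$.

*Step 2: information in the two spike trains $Y=X_{\{i,j\}}$.* By construction,
$$\psi\cdot X_0=(X_{j,0}-m_j^*)-\lambda\xi-\lambda'\frac{A_i\cdot(X_{B,0}-m_0^0)}{A_i\cdot m_0^0}.\tag{7.13}$$
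By Proposition 2(i), the last term has $L^2$ norm $O_\prec(N^{-1/2})$ under $P_L(\cdot\mid Y=y)$. Gaussian integration by parts and Lemma 3 give
$$\mathbb E^*[\xi\mid y]=\sum_t\chi_t\,\mathbb E^*[\partial_h\log\ell(y_{j,t+1},h_{j,t})\mid y]=\chi_{-1}\frac{a_j^*(y_{j,0}-m_j^*)}{v_j^*}+O_\prec(N^{-1/2}).$$
By the choice of $\lambda$, the first two terms of (7.13) therefore cancel in conditional mean. Under $P^*$, the variables $\epsilon_0$ and $\xi$ are independent given $y$. Proposition 2(iv) now yields, uniformly in $y$,
$$\Upsilon(y):=\mathbb E_{P_L}[\epsilon_0\,\psi\cdot X_0\mid Y=y]\prec N^{-1/2}.\tag{7.14}$$

Equations (7.13) and (4.2) also give $\mathbb E\,\psi\cdot X_t\prec N^{-1/2}$ for $t\ge0$. For $t<0$ this mean is $O_\prec(1)$, by Proposition 2(i) and $z\cdot m_t^0\prec1$. Since $\operatorname{Var}(\psi\cdot X_t)\le C$ and $\mathcal S$ is a martingale,
$$\mathbb E\mathcal S^2\le CT+O_\prec(1).\tag{7.15}$$

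Let $0\le t\le T-L$, and let $\Upsilon_t$ be $\Upsilon$ evaluated on the part of $Y$ in $(t-L,t+L]$. Both $\mathbb E[\epsilon_t\psi\cdot X_t\mid Y]$ and $\Upsilon_t$ are averages over $x,x'$ of
$$\mathbb E\big[\epsilon_t\,\psi\cdot X_t\ \big|\ X_{t-L}=x,\ X_{t+L}=x',\ Y\text{ in between}\big].$$
By Lemma 1(c), this expression varies by at most $CN^2e^{-L}\le N^{-10}$ with $x,x'$.

At most $2L$ other values of $t$ occur in $\mathcal S$, and each contributes $O_\prec(1)$ in $L^2$. By (7.14), flipping one site of $Y$ changes $\sum_t\Upsilon_t$ by $O_\prec(N^{-1/2})$. Lemma 1(a) therefore gives
$$\operatorname{Var}\big(\mathbb E[\mathcal S\mid Y]\big)\prec1+T/N.\tag{7.16}$$

*Step 3: information in the other recorded neurons.* The conditional law given $Y$ is a pinned law. Apply Lemma 1(d) to it, and use (7.15), (7.16) and $\mathbb E\mathcal S=0$. We get
$$\mathbf E_F\,\mathbb E\big(\mathbb E[\mathcal S\mid X_F]\big)^2\le\operatorname{Var}\big(\mathbb E[\mathcal S\mid Y]\big)+\frac{4p}N\mathbb E\mathcal S^2\le C\frac{pT}N+O_\prec\Big(1+\frac TN\Big).$$
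We always have $|\mathcal S|\le N^C$, and $p\ge N^\gamma$. So the average over the weights is at most $C(pT/N+\sqrt N)$.

The total variation distance between the laws of the recording under $W$ and $W^\delta$ is bounded by the integral over $s$ of the $L^1$ norm of its score. Its mean is thus at most
$$C\delta\big(pT/N+\sqrt N\big)^{1/2}+o(1)\le Cc_1+o(1).\tag{7.17}$$

*Step 4: conclusion.* On $\mathcal E$, the perturbation changes $u^0_{i,0}$ by $-\delta m_j^*$ and leaves $V^*$ unchanged. Hence
$$J_{ij}(W^\delta)-J_{ij}(W)=a_i^*\delta+O_\prec(N^{-1}).$$
Since $\delta\ge c_1N^{-1+\gamma/2}$, this difference is at least $2\eta\delta/3$ with probability at least $0.9-o(1)$.

Let $P_0=\mathbf P(|\hat J-J_{ij}(W)|<\eta\delta/3)$. If the recording is generated by $W^\delta$, the event $\{|\hat J-J_{ij}(W^\delta)|<\eta\delta/3\}$ has probability at least $P_0-Cc_1$, by Step 1. By (7.17), it has probability at least $P_0-Cc_1-o(1)$ when the recording is generated by $W$, with a larger $C$. The rows other than $i$ are the same in both experiments.

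The two success events are disjoint when the efficacies differ by at least $2\eta\delta/3$. Therefore
$$2P_0\le1.1+Cc_1+o(1).$$
For small $c_1$ and large $N$, this gives $P_0\le2/3$. $\square$

### 7.9 Proof of Corollary 1

Part (a) follows from Theorems 1 and 2. For (b), condition on $i,j\in F$, take $x=N^{\varepsilon/4}$ in Theorem 1, and use a union bound over pairs. W.o.p. the error is at most $N^{-1/2-\varepsilon/4}$ whenever $j$ is $\eta$-regular. If $A_{ij}=1$, then $|J_{ij}|>2N^{-1/2-\varepsilon/4}$ with probability tending to one, by (3.5) and the Gaussian law of $W_{ij}$. Letting $\eta\to0$ proves the last assertion. $\square$
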